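\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{A short proof of the unramified Grothendieck--Serre conjecture for $SL_{1,D}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be an Azumaya algebra over a semi-local domain $R$ that is geometrically regular
over a discrete valuation ring. Panin proved that a unit of $R$ which becomes a reduced
norm over the fraction field is already a reduced norm over $R$. We give a proof that uses
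no presentation or normalization lemma, no Bertini theorem and no higher $K$-theory.
After the usual reduction by Popescu's theorem, the geometry consists of prime avoidance
and Zariski's main theorem. The argument works unchanged over any field or Dedekind domain.
\end{abstract}

\section{Introduction}

Grothendieck and Serre conjectured that a torsor under a reductive group scheme over a
regular local ring $R$ is trivial as soon as it is generically trivial \cite{Se,Gr}.
For the group $SL_{1,D}$ of an Azumaya algebra $D$, this says that a unit of $R$ is a
reduced norm if it is one over the fraction field. Panin \cite{P} proved this for
semi-local domains that are geometrically regular over a discrete valuation ring of mixed
characteristic. We give a simpler proof of his theorem.

As in \cite{P}, we pass to a smooth scheme $X$ by Popescu's theorem, and the task is then
to show that $D$-modules supported in codimension two are negligible. In \cite{P} this is
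done by fibering $X$ into smooth curves so that the support $Z$ becomes finite over the
base. That requires \v{C}esnavi\v{c}ius's presentation lemma \cite[Proposition 4.1]{C},
which rests on projective compactifications and Bertini theorems over arbitrary fields.
Two different pull-backs of $D$ must then be compared, by means of bimodules, products
and transfers in Quillen's $K$-theory.

We do not fiber $X$. Over the whole product $Z\times X$ we take the scheme of
isomorphisms between the two pull-backs of $D$, where they agree tautologically. The
diagonal is locally cut out in this scheme by a regular sequence. We adjust the sequence
by prime avoidance and omit its last member. The result is quasi-finite over $X$ near the
diagonal, and Zariski's main theorem turns the omitted equation into an exact sequence
\[
0\to L\to L\to M\to 0,
\]
where $M$ is the given module and $L$ is a torsion module. Bass's sequence for $K_1$ and
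$K_0$ finishes the proof. Finite or imperfect residue fields, several maximal ideals and
non-closed points need no separate treatment.

The following earlier work is relevant.

\smallskip $\bullet$ Over a field, the reduced norm theorem is due to Panin and Suslin
\cite{PS}, after the case of constant algebras in \cite{CTO}. The reduction to a
statement about codimension two is taken from \cite{PS,P}.

\smallskip $\bullet$ Killing a class by making a diagonal into a principal divisor is
Quillen's idea \cite[\S7, Theorem 5.11]{Q}. Gillet and Levine \cite{GL} carried it out
over a discrete valuation ring, with a quasi-finite projection and Zariski's main theorem.
Step 3 below is their device.

\smallskip $\bullet$ The closest argument is that of Gille and Panin \cite{GP} for
hermitian Witt groups. It combines the normalization lemma of \cite{GL} with an \'etale
extension, constructed by Ojanguren and Panin \cite{OP}, that identifies two Azumaya
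algebras. What is new here is that one application of prime avoidance on the scheme of
isomorphisms replaces both constructions.

\smallskip $\bullet$ Panin's theorem also follows from the totally isotropic unramified
case of the conjecture, due to \v{C}esnavi\v{c}ius and Fedorov \cite{CF}, applied to
$SL_2(D)$. It is also contained in Liu's recent theorem \cite{L} for all reductive groups.
Those proofs use presentation lemmas, patching, and the theory of torsors over
$\mathbb P^1_R$.

\smallskip $\bullet$ Tursunbaev \cite{T} has recently treated the representation of units
by quadratic forms over all regular semi-local domains containing $1/2$, using Gabber's
alterations. This includes Corollary \ref{cor} below.

\smallskip
We prove the main theorems of \cite{P} in full. The auxiliary purity statement of
\cite{P} for higher $K$-groups is not needed and is not reproved.

\section{Agreements}\label{agreements}

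The letter $A$ denotes a Dedekind domain or a field. A Noetherian $A$-algebra is
\emph{geometrically regular} if it is flat and has geometrically regular fibers.
Modules over non-commutative rings are right modules, and $\dim\emptyset=-\infty$.
In the geometric case we use the following notation:

\smallskip\noindent
$X=\Spec S$ is an integral affine scheme, smooth of relative dimension $d$ over $A$;\\
$\cO$ is the semi-local ring of $X$ at finitely many points, closed or not;\\
$U=\Spec\cO$, and $\cK$ is the fraction field of $\cO$;\\
$\cD$ is an Azumaya $S$-algebra of degree $n$, and $D=\cD\otimes_S\cO$;\\
$\cT$ is the category of finitely generated $D$-modules that are torsion over $\cO$.

\smallskip
For $M\in\cT$ and a height one prime $\fp\subset\cO$, let $\ell_\fp(M)$ be the length of
$M_\fp$ over the discrete valuation ring $\cO_\fp$. Only finitely many of these numbers
are non-zero. If all of them vanish, $M$ is called \emph{pseudo-zero}.

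\section{Main results}

The two theorems below are \cite[Theorems 3.1 and 3.2]{P}, the second with a more general
base $A$.

\begin{thm}\label{thm1}
Let $R\supset\mathbb Z_{(p)}$ be a regular semi-local domain which is unramified, that is,
$R/pR$ is regular. Let $K$ be its fraction field. Then every Azumaya $R$-algebra $D$
satisfies $R^\times\cap\Nrd(D_K^\times)=\Nrd(D^\times)$.
\end{thm}

Since $\mathbb Q$ and $\mathbb F_p$ are perfect, this is the case $A=\mathbb Z_{(p)}$ of
the next theorem.

\begin{thm}\label{thm2}
Let $R$ be a semi-local domain, geometrically regular over $A$, with fraction field $K$.
Then every Azumaya $R$-algebra $D$ satisfies
\[
R^\times\cap\Nrd(D_K^\times)=\Nrd(D^\times).
\]
\end{thm}

\begin{cor}\label{cor}
Assume in addition that $2\in R^\times$, and let $a,b\in R^\times$. A unit of $R$
represented by the form $T_1^2-aT_2^2-bT_3^2+abT_4^2$ over $K$ is represented by it
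over $R$.
\end{cor}

\begin{rem}
The corollary holds because the form is the reduced norm of the quaternion algebra
$(a,b)$, which is Azumaya when $2\in R^\times$. This hypothesis is not stated in
\cite{P}, but the corollary needs it. Take $R=\mathbb Z[x]_{(2)}$ and $a=b=1$. The form
represents $x$ over $K$, whereas its values modulo $2$ are squares and $x$ is not a square
in $\mathbb F_2(x)$. The two theorems have no such restriction.
\end{rem}

\section{Quoted theorems and an avoidance lemma}

Besides basic properties of smooth morphisms and Azumaya algebras, we use three classical
theorems.

\begin{thm}[Popescu {\cite{Po}, \cite[07GC]{SP}}]\label{popescu}
A geometrically regular $A$-algebra is a filtered colimit of smooth $A$-algebras.
\end{thm}

\begin{thm}[Zariski's main theorem {\cite[00QA, 00QB]{SP}}]\label{zmt}
Let $C$ be an algebra of finite type over a commutative ring $R$. The set of points of
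$\Spec C$ at which $C$ is quasi-finite over $R$ is open. If it is all of $\Spec C$, there
is a finite $R$-subalgebra $C_0\subset C$ such that $\Spec C\to\Spec C_0$ is an open
immersion.
\end{thm}

\begin{thm}[Bass {\cite[IX.6.3 and V.9.1]{B}}]\label{bass}
Let $\Sigma$ be a multiplicative set of central non-zero-divisors in a ring $\Lambda$.
Let $\mathcal H$ be the category of $\Sigma$-torsion $\Lambda$-modules having a finite
resolution by finitely generated projective modules. There is an exact sequence
\[
K_1(\Lambda)\to K_1(\Sigma^{-1}\Lambda)\xrightarrow{\ \partial\ }K_0(\mathcal H),
\]
with $\partial[x]=[\Lambda/x\Lambda]$ for $x\in\Lambda$ invertible in
$\Sigma^{-1}\Lambda$. If $\Lambda$ is semi-local, then $\Lambda^\times\to K_1(\Lambda)$
is surjective.
\end{thm}

The only general position argument we need is the following standard consequence of prime
avoidance (compare \cite[Theorem 124]{K}).

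\begin{lem}\label{avoid}
Let $Y=\Spec B$ be of finite type over $U$, let $J\subset B$ be an ideal, and let
$u_1,\dots,u_r\in J$. There are $t_i\in u_i+J^2$ such that $W=V(t_1,\dots,t_r)$ satisfies
\[
\dim\bigl(W_x\setminus V(J)\bigr)\le\dim Y_x-r
\]
whenever $x$ is a closed point or the generic point of $U$.
\end{lem}

\begin{proof}
Suppose $t_1,\dots,t_{i-1}$ are chosen. As $x$ runs over the finitely many points in
question, the generic points of the schemes $V(t_1,\dots,t_{i-1})_x\setminus V(J)$ give
finitely many primes $\fq_j$ of $B$, none containing $J$. An element $t_i$ outside all
$\fq_j$ lowers the dimension of each of these schemes by at least one.

To find one, we may keep only the $\fq_j$ that are maximal in this list. Let
$\mathfrak b$ be the product of $J^2$ and of those $\fq_j$ that do not contain $u_i$.
None of the other $\fq_j$ contains $\mathfrak b$, so some $w\in\mathfrak b$ lies outside
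all of them. Take $t_i=u_i+w$.
\end{proof}

\section{The geometric case and the proof of Theorem \ref{thm2}}

Until the final proof we use the notation of Section \ref{agreements}.

\begin{thm}\label{geom}
We have $\cO^\times\cap\Nrd(D_\cK^\times)=\Nrd(D^\times)$.
\end{thm}

\begin{prop}\label{lengths}
If $M,M'\in\cT$ satisfy $\ell_\fp(M)=\ell_\fp(M')$ for every height one prime $\fp$, then
$[M]=[M']$ in $K_0(\cT)$.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{geom} from Proposition \ref{lengths}]
Let $a=\Nrd(\alpha/f)$ be a unit of $\cO$, where $\alpha\in D$ and $0\ne f\in\cO$.
Left multiplication by $x\in D$ on the $\cO$-module $D$ has determinant $\Nrd(x)^n$.
Hence $\ell_\fp(D/xD)=n\,v_\fp(\Nrd x)$ if $\Nrd x\neq0$. Since
$\Nrd\alpha=a\Nrd f$, the proposition gives $[D/\alpha D]=[D/fD]$.

Apply Theorem \ref{bass} to the semi-local ring $D$ and to $\Sigma=\cO\setminus\{0\}$.
Here $\mathcal H=\cT$, because $\cO$ is regular of finite dimension and a $D$-module that
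is projective over $\cO$ is projective over $D$ \cite[II.2.3]{DI}. We have shown that
$\partial[\alpha/f]=0$. So $[\alpha/f]=[\beta]$ in $K_1(D_\cK)$ for some
$\beta\in D^\times$. The reduced norm factors through $K_1(D_\cK)$, and therefore
$a=\Nrd\beta$. The opposite inclusion is clear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lengths}]
The main point is the following.

\medskip\noindent
\emph{Claim. Every pseudo-zero $M\in\cT$ fits into an exact sequence
$0\to L\to L\to M\to0$ with $L\in\cT$. In particular, $[M]=0$.}

\medskip
Assume the Claim, and argue by induction on $\sum_\fp\ell_\fp(M)$. If the sum is zero,
then $[M]=0=[M']$. Otherwise choose $\fp$ with $\ell_\fp(M)>0$. Both $M\otimes k(\fp)$
and $M'\otimes k(\fp)$ are non-zero, so both surject onto the unique simple module $E$ of
the central simple algebra $D\otimes k(\fp)$. Let $Q,Q'\subset E$ be the images of $M$
and $M'$. They are killed by $\fp$, and $Q_\fp=E=Q'_\fp$. Thus $Q$ and $Q'$ have the same
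lengths, and both $(Q+Q')/Q$ and $(Q+Q')/Q'$ are pseudo-zero. By the Claim,
$[Q]=[Q+Q']=[Q']$. By induction, the kernels of $M\to Q$ and $M'\to Q'$ have the same
class. Hence $[M]=[M']$.

It remains to prove the Claim. We may assume $M\ne0$.

\medskip\noindent
\emph{Step 1. The scheme of isomorphisms.}
Let $I$ be the annihilator of $M$ in $S$, and put $\bar S=S/I$. The scheme
$Z=\Spec\bar S$ is the closure in $X$ of the support of $M$, so it has codimension at
least two. Since $X$ is flat over $A$ and $\dim A\le1$, all fibers of $Z\to\Spec A$ have
dimension at most $d-1$, and the generic fiber has dimension at most $d-2$. In particular,
$d\ge1$. Put $m=d+n^2-1$.

Let $\widetilde Y\to Z\times_AX$ be the scheme of algebra isomorphisms between the
pull-backs of $\cD$ from the two factors. \'Etale locally on $Z\times_AX$ it is $PGL_n$,
so it is affine and smooth of relative dimension $n^2-1$. Thus $\widetilde Y\to Z$ is
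smooth of relative dimension $m$. It has the section $z\mapsto(z,z,\mathrm{id})$.

Now localize the second factor. Put $Y=\widetilde Y\times_XU=\Spec B$, and let
$\Delta=\Spec B/J$ be the preimage of the section in $Y$. The ring $B$ is an
$\bar S$-algebra through the first factor, and an $\cO$-algebra of finite type through
the second. We record three properties.

\begin{itemize}
\item[(a)] All fibers of $Y\to U$ have dimension at most $m-1$, and the generic fiber has
dimension at most $m-2$. Indeed, $Y_x$ has relative dimension $n^2-1$ over
$Z\otimes_Ak(x)$.

\item[(b)] $B/J=\cO/I\cO$, and $J/J^2\cong\Omega_{B/\bar S}\otimes_BB/J$ is free of rank
$m$ over $B/J$. Indeed, it is a localization of the conormal module of a section of a
smooth morphism, and $B/J$ is semi-local.

\item[(c)] Let $M_0\subset M$ be the $\cD$-submodule spanned by a finite set of
generators of $M$, and put $P=M_0\otimes_{\bar S}B$. The tautological isomorphism of
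algebras over $Y$ makes $P$ a finitely generated $D\otimes_\cO B$-module. This isomorphism
is the identity on $\Delta$, so $P/JP=M_0\otimes_S\cO=M$ as $D$-modules.
\end{itemize}

\noindent
\emph{Step 2. Omitting one equation of the diagonal.}
Lift a basis of $J/J^2$ to $t_1,\dots,t_m\in J$, choosing the first $m-1$ lifts by
Lemma \ref{avoid}. Put
\[
B'=B/(t_1,\dots,t_{m-1}),\qquad W=\Spec B',\qquad t=t_m.
\]
The subscheme $\Delta\subset W$ has at most one point in each fiber over $U$, and none in
the generic fiber. So (a) and the lemma show that the closed fibers of $W\to U$ are finite
and that its generic fiber is empty. At every point $y\in\Delta$ the following hold.

\begin{itemize}
\item[(i)] \emph{$W$ is quasi-finite over $U$.} This is an open condition. It holds at
the closed points of $\Delta$, since they lie in closed fibers.

\item[(ii)] \emph{$t$ generates $JB'$.} This is Nakayama's lemma.

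\item[(iii)] \emph{$t$ is injective on $P\otimes_BB'$.} By (b), the differentials
$dt_1,\dots,dt_m$ form a basis of $\Omega_{B/\bar S}$ at $y$. So the map
$\bar S[T_1,\dots,T_m]\to B_y$, $T_i\mapsto t_i$, is a localization of an \'etale map, and
is flat. Hence $B'_y$ is flat over $\bar S[T_m]$. It remains to note that $T_m$ is
injective on $M_0[T_m]$, and that
$P\otimes_BB'_y=M_0[T_m]\otimes_{\bar S[T_m]}B'_y$.
\end{itemize}

The locus in $W$ where one of (i)--(iii) fails is closed and disjoint from $\Delta$, so
some $h\in1+JB'$ vanishes on it. Put $C=B'[1/h]$ and $N=P\otimes_BC$. Then $C$ is
quasi-finite over $\cO$, the element $t$ is injective on $N$, and
\[
C\otimes_\cO\cK=0,\qquad C/tC=\cO/I\cO,\qquad N/tN=M.
\]

\noindent
\emph{Step 3. Replacing $N$ by a finitely generated $D$-module.}
By Theorem \ref{zmt}, $\Spec C$ is open in $\Spec C_0$ for a finite $\cO$-subalgebra
$C_0\subset C$. The map $C_0\to C/tC=\cO/I\cO$ is surjective, so $\Delta$ is also a closed
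subscheme of $\Spec C_0$. Its ideal is locally principal: it is generated by $t$ on
$\Spec C$, and by $1$ outside $\Delta$. Since $C_0$ is semi-local, this ideal is generated
by a single element $s$. Thus $C_0/sC_0=C/tC$ and $sC=tC$.

Choose finitely many generators of the $D\otimes_\cO C$-module $N$, and let $L\subset N$
be their span over $D\otimes_\cO C_0$. Then $L\in\cT$, because $C_0$ is finite over $\cO$
and $N\otimes_\cO\cK=0$. The map
\[
L\otimes_{C_0}C\to N\otimes_{C_0}C=N
\]
is injective by flatness and surjective by construction. Therefore
\[
L/sL=L\otimes_{C_0}C/tC=N/tN=M.
\]
Finally, $s$ divides $t$ in $C$, so $s$ is injective on $N$ and hence on $L$. The sequence
$0\to L\xrightarrow{\,s\,}L\to M\to0$ is exact. This proves the Claim, and with it the
proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $n$ be the degree of $D$, and let $a\in R^\times\cap\Nrd(D_K^\times)$. Then
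$\Nrd\alpha=af^n$ for some $\alpha\in D$ and $0\ne f\in R$. By Theorem \ref{popescu},
these finitely presented data descend along a map $S\to R$ from a smooth $A$-algebra.
That is, $D,\alpha,a,f$ come from an Azumaya $S$-algebra $\cD$ of degree $n$ and elements
$\alpha_0\in\cD$, $a_0\in S^\times$, $f_0\in S$ with $\Nrd\alpha_0=a_0f_0^n$.

The ring $S$ is a finite product of domains, and $S\to R$ factors through one of them.
So we may assume that $S$ is a domain. We have $f_0\ne0$ because $f\ne0$. Let $\cO$ be the
semi-localization of $S$ at the preimages of the maximal ideals of $R$. By
Theorem \ref{geom}, $a_0=\Nrd\beta$ for some $\beta\in(\cD\otimes_S\cO)^\times$. The map
$S\to R$ extends to $\cO$, and the image of $\beta$ in $D^\times$ has reduced norm $a$.
\end{proof}

\end{document}
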